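# Self-induced quadrupole and binary dynamics at the first post-Newtonian order in Einstein-Cartan theory with the Weyssenhoff fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known first post-Newtonian dynamics of Weyssenhoff-fluid binaries in Einstein-Cartan theory couples the two spins to each other, but has no term quadratic in a single spin. We show that it is incomplete. A nonrotating body of mass $m$ and intrinsic spin $S$ is flattened by its own gravitomagnetic field. It acquires a quadrupole moment $Q=-\kappa S^2/(mc^2)$, which survives the point-particle limit. We determine $\kappa$ for arbitrary radial profiles of spin and of non-increasing density. For uniformly polarized matter we prove the optimal bounds $\pi^2/3-2\le\kappa<3$, whatever the equation of state. We then complete the equations of motion and the energy flux for any spin orientation, and the relative orbit and coordinate time for aligned spins. Two applications are given: (*i*) homogeneous bodies, for which $\kappa=3/2$; (*ii*) the periastron advance and the frequency evolution, where the new terms exceed the known spin-spin ones.

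## I. INTRODUCTION

General relativity (GR) ties the geometry of spacetime to energy and momentum, and gives no separate role to intrinsic spin. In the extension proposed by Cartan, and recast as a gauge theory by Kibble and Sciama, the spin is the source of torsion [1]. In this *Einstein-Cartan (EC) theory* torsion obeys an algebraic equation. Once it is eliminated, the field equations become

$$\hat G^{\alpha\beta}=\frac{8\pi G}{c^4}\Theta^{\alpha\beta},\tag{1}$$

where $\Theta^{\alpha\beta}$ is the combined energy-momentum tensor. The standard macroscopic source is the Weyssenhoff fluid [2].

Battista, De Falco, and collaborators derived the first post-Newtonian (1PN) radiation field and dynamics of binaries made of this fluid [3–5]. De Falco and Battista then obtained the relative orbit and the coordinate time for aligned spins, together with the fluxes [6]. Radiation reaction was added in Ref. [7]. These works find the equations of pole-dipole particles in GR, and conclude that the internal structure of the bodies is effaced at 1PN order.

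In GR, a rotating body also has a quadrupole moment proportional to the square of its angular momentum [8,9]. Its effect on aligned binaries is known analytically [10]. Recent work treats precessing black holes at 2PN order [11] and separates the motion through 2.5PN order for arbitrary quadrupole constants [12]. In all these solutions the constants are an input. For a rotating star they arise from the centrifugal force, which is absent in a Weyssenhoff body at rest.

The field of Weyssenhoff sources has been studied in the linearized theory [13,14] and in spherical symmetry [15], and stellar deformation by magnetic spin forces in Ref. [16]. We know of no calculation of the deformation caused by the gravitational self-interaction of intrinsic spin. We carry it out here, with the following results.

1. A weakly self-gravitating body at rest, with spin density of fixed direction and arbitrary radial profile, has the quadrupole moment
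$$Q=-\kappa\frac{S^2}{mc^2},\qquad \kappa\ge\frac35(1+2k_2)>\frac35,\tag{2}$$
where $k_2$ is its Love number. The pure number $\kappa$ is given by Eq. (19) below and does not depend on the size of the body.

2. If the spin per unit mass is uniform, then for every non-increasing density profile
$$\frac{\pi^2}{3}-2\le\kappa<3.\tag{3}$$
Both bounds are optimal, and the lower one is attained only by the polytrope of index one.

3. The quadrupole enters the dynamics at the same order as the known spin-spin coupling. The formulas of Refs. [4–7] correspond to $\kappa=0$, which Eq. (2) excludes. Thus *the effacing principle fails at 1PN order for the terms quadratic in the spin*.

Section II contains the derivation of Eqs. (2) and (3). Section III gives the completed equations of motion and multipole moments, and Sec. IV the analytical formulas for the orbit, the coordinate time, and the fluxes. Applications follow in Sec. V and conclusions in Sec. VI.

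### A. Notations and conventions

The signature is $(-,+,+,+)$. Hatted derivatives and curvatures belong to the Levi-Civita connection, with $[\hat\nabla_\gamma,\hat\nabla_\delta]X^\alpha=\hat R^\alpha{}_{\beta\gamma\delta}X^\beta$. Angular brackets denote symmetric trace-free parts, $\mathcal P_2$ is the second Legendre polynomial, and $j_l$ are the spherical Bessel functions.

The spin density tensor $s_{\alpha\beta}$ is normalized as in Ref. [6]. We write $s_{jk}=\frac12\varepsilon_{jkl}\varsigma_l$, so that $\boldsymbol S=\int\boldsymbol\varsigma\,d^3x$ is the physical angular momentum. It equals twice the vector $\boldsymbol s$ of Ref. [6] and, as there, counts as $O(c^0)$.

## II. EQUILIBRIUM OF A SPIN-POLARIZED BODY

We first derive the force that the spin exerts on the fluid (Sec. II A). We then solve for the deformation (Sec. II B) and bound it (Sec. II C).

### A. Euler equation

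Let $e$, $P$, $u^\alpha$, and $a^\alpha$ be the energy density, pressure, four-velocity, and four-acceleration. With the Frenkel condition $s_{\alpha\beta}u^\beta=0$, the sum of the metric and torsional tensors of Ref. [4] is

$$\Theta^{\alpha\beta}=(\tilde e+\tilde P)\frac{u^\alpha u^\beta}{c^2}+\tilde Pg^{\alpha\beta}-2\hat\nabla_\gamma\!\left[s^{\gamma(\alpha}u^{\beta)}\right]-\frac{2}{c^2}w^{(\alpha}u^{\beta)}.\tag{4}$$

Here $w^\alpha:=a_\sigma s^{\sigma\alpha}$, and $\tilde e-e=\tilde P-P=-2\pi G\varsigma^2/c^2$ with $\varsigma^2:=2s^{\alpha\beta}s_{\alpha\beta}$. These two shifts are the contact interaction due to torsion. The spin obeys [2,4]

$$\hat\nabla_\beta(s^{\gamma\alpha}u^\beta)=\frac{u^\gamma w^\alpha-u^\alpha w^\gamma}{c^2}.\tag{5}$$

Commuting derivatives and using the cyclic identity of the Riemann tensor, we have

$$2\hat\nabla_\beta\hat\nabla_\gamma\!\left[s^{\gamma(\alpha}u^{\beta)}\right]=\hat\nabla_\gamma\hat\nabla_\beta(s^{\gamma\alpha}u^\beta)-\hat R^\alpha{}_{\beta\gamma\delta}u^\beta s^{\gamma\delta}.\tag{6}$$

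The identity $\hat\nabla_\beta\Theta^{\alpha\beta}=0$, which follows from Eq. (1), therefore becomes

$$\hat\nabla_\beta\!\left[(\tilde e+\tilde P)\frac{u^\alpha u^\beta}{c^2}+\tilde Pg^{\alpha\beta}-\frac{2}{c^2}w^\alpha u^\beta\right]=-\hat R^\alpha{}_{\beta\gamma\delta}u^\beta s^{\gamma\delta}.\tag{7}$$

Consider a fluid at rest in harmonic coordinates. Equation (5) gives $\partial_t\boldsymbol\varsigma=O(c^{-2})$, so the term in $w^\alpha$ contributes to the spatial components of Eq. (7) only at $O(c^{-4})$. At 1PN order the spin enters the metric through $g_{0k}=-4U_k/c^3$ [4], where

$$\boldsymbol U=\frac G2\nabla\times\boldsymbol\Psi,\qquad \boldsymbol\Psi:=\int\frac{\boldsymbol\varsigma(\boldsymbol x')}{|\boldsymbol x-\boldsymbol x'|}\,d^3x'.$$

Since $\hat R_{i0jk}=4c^{-3}\partial_i\partial_{[j}U_{k]}$, the right-hand side of Eq. (7) equals $-Gc^{-2}\varsigma_l\partial_i(\partial_l\nabla\cdot\boldsymbol\Psi+4\pi\varsigma_l)$. Its last term cancels the gradient of $\tilde P-P$. The total spin force density is then

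$$f_i=-\frac{G}{c^2}\,\varsigma_l\,\partial_i\partial_l\nabla\cdot\boldsymbol\Psi+O(c^{-4}).\tag{8}$$

The expanded Euler equation printed in Ref. [4] differs from this by a multiple of $\boldsymbol\varsigma\,(\nabla\cdot\boldsymbol\varsigma)$. That term integrates to zero over a reflection-symmetric body, so it has no effect there. It is not the divergence of a stress, and we use the form (8) required by Eq. (1).

### B. Induced quadrupole moment

We make three hypotheses:

1. In the Newtonian limit the body is a sphere of mass $m$ and radius $\mathcal R$, whose density $\rho(r)$ is positive and non-increasing for $r<\mathcal R$.
2. The spin density is $\boldsymbol\varsigma=\varsigma(r)\hat{\boldsymbol z}$, with total spin $S\neq0$.
3. The fluid is at rest at 1PN order.

The profiles are continuous, piecewise smooth, regular at the center, and zero for $r\ge\mathcal R$. Discontinuous ones will be included as limits. Let $\mathcal M(r)$ be the mass inside the radius $r$, and define

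$$D:=\frac{4\pi r^3\rho}{3\mathcal M},\qquad W:=4\pi\int_0^r\varsigma(x)x^2dx-\frac{4\pi}{3}r^3\varsigma.\tag{9}$$

Then $0\le D\le1$, $W'=-4\pi r^3\varsigma'/3$, and $W=S$ outside the body. Writing $\boldsymbol\Psi=\psi(r)\hat{\boldsymbol z}$, with $\Delta\psi=-4\pi\varsigma$, we find

$$\partial_z^2\psi=-\frac{4\pi}{3}\varsigma+\frac{2W}{r^3}\mathcal P_2(\cos\vartheta).\tag{10}$$

All 1PN terms of the Euler equation can be evaluated on the spherical configuration. Those without spin, and the first term of Eq. (10), give a radial force $f_0(r)/c^2$. Hence

$$\nabla P-\rho^\star\nabla U=\frac1{c^2}\left[f_0\frac{\boldsymbol x}{r}-2G\varsigma\,\nabla\!\left(\frac{W\mathcal P_2}{r^3}\right)\right]+O(c^{-4}),\tag{11}$$

where $\rho^\star$ is the conserved coordinate density and $\Delta U=-4\pi G\rho^\star$.

Let $c^{-2}(\delta\rho,\delta P,\delta U)\mathcal P_2$ be the quadrupolar parts of $(\rho^\star,P,U)$. The angular and radial components of Eq. (11) are

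$$\delta P-\rho\,\delta U=-\frac{2G\varsigma W}{r^3},\qquad \delta P'-\rho\,\delta U'+\frac{G\mathcal M}{r^2}\delta\rho=-2G\varsigma\left(\frac{W}{r^3}\right)'.\tag{12}$$

Subtracting the derivative of the first equation from the second eliminates the pressure:

$$\delta\rho=-\frac{r^2\rho'}{G\mathcal M}\delta U-\frac{3\,(W^2)'}{4\pi r^4\mathcal M}.\tag{13}$$

The Poisson equation now reads

$$\mathcal L\,\delta U=\frac{3G\,(W^2)'}{r^4\mathcal M},\qquad \mathcal L:=\frac1{r^2}\frac{d}{dr}r^2\frac{d}{dr}-\frac6{r^2}-\frac{4\pi r^2\rho'}{\mathcal M}.\tag{14}$$

Let $y$ be the solution of $\mathcal Ly=0$ that is regular at the center, and set $\xi:=ry/\mathcal M$ and $\eta:=r\xi'/\xi$. These obey the classical equations of Clairaut and Radau [17],

$$(\mathcal M^2\xi')'=6(1-D)\frac{\mathcal M^2\xi}{r^2},\tag{15}$$

$$r\eta'=(3-\eta)(\eta+2)-6D(\eta+1),\qquad\eta(0)=0.\tag{16}$$

Take $\xi(0)>0$. Since $D\le1$, Eq. (15) shows that $\xi$ is positive and non-decreasing, so $\eta\ge0$. Since $D\ge0$, Eq. (16) gives $r(3-\eta)'\ge-(\eta+2)(3-\eta)$, so $\eta<3$. Outside the body we can therefore normalize $y$ to

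$$y=r^2+2k_2\frac{\mathcal R^5}{r^3},\qquad 1+2k_2=\frac{5}{2+\eta(\mathcal R)}>1,\tag{17}$$

which defines the Love number.

The other harmonics with $l\ge2$ have no source. They satisfy Eq. (15) with $6(1-D)$ replaced by $l(l+1)-6D\ge0$. A nonzero regular solution then cannot decay at infinity, so these harmonics vanish. The harmonic $l=1$ is a translation. Thus the only nonspherical moment at this order is $Q:=\int\rho^\star r^2\mathcal P_2\,d^3x$, and $\delta U=Gc^2Q/r^3$ outside the body.

We multiply Eq. (14) by $r^2y$ and integrate. The left-hand side gives $r^2(y\,\delta U'-y'\delta U)$ at the surface, which equals $-5Gc^2Q$. Therefore

$$Q=-\frac{3}{5c^2}\int_0^{\mathcal R}\frac{\xi}{r^3}(W^2)'\,dr.\tag{18}$$

We integrate by parts, using $W=O(r^3)$ at the center and $\xi(\mathcal R)=(1+2k_2)\mathcal R^3/m$. This yields $Q=-\kappa S^2/(mc^2)$, with

$$\boxed{\;\kappa=\frac35(1+2k_2)+\frac{3m}{5S^2}\int_0^{\mathcal R}(3-\eta)\,\xi\,W^2\,\frac{dr}{r^4}\;}\tag{19}$$

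The integrand is nonnegative, which proves Eq. (2): *the body is always oblate, even if $\varsigma(r)$ changes sign*.

We add three remarks. First, Eq. (19) contains no derivative of the profiles, so it extends to discontinuous ones. Equality in Eq. (2) then holds exactly when $W=0$ inside the body, that is, for uniform spin density. The value of $\kappa$ is unchanged when the radius, the mass, or the spin is rescaled.

Second, no equation of state was used, so any equilibrium obeying our hypotheses has this quadrupole. If $\varsigma/\rho$ is constant, Eqs. (12) and (13) give $\delta\rho=(\rho'/P')\delta P$. In that case the solution is also compatible with the barotropic equation of state of the background.

Third, by Eq. (5) the spins precess in the field of the body itself, at a rate not exceeding $3G|W|/(2c^2r^3)$. The rate vanishes for uniform spin density. Otherwise it changes the force (8) only at $O(c^{-4})$ over dynamical times, and hypothesis 2 holds for times short compared with its inverse. For fully polarized nucleons with number density $10^{44}\,\mathrm m^{-3}$, this time is of order $10^9$ yr.

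### C. Optimal bounds for uniform polarization

We now take $\varsigma=S\rho/m$, so that $W=S\mathcal M(1-D)/m$. Define

$$Z:=\frac{\mathcal M^2\xi}{mr^3}>0,\qquad rZ'=(\eta-3+6D)Z.\tag{20}$$

We have $Z(0)=0$ and $Z(\mathcal R)=1+2k_2$, while $Z\to1$ and $\eta\to3$ at infinity. Since $D=0$ outside the body, $\int_{\mathcal R}^\infty(3-\eta)Z\,dr/r=2k_2$. Equation (19) becomes

$$\kappa=\frac35\left[1+\int_0^\infty(1-D)^2(3-\eta)Z\,\frac{dr}{r}\right].\tag{21}$$

We compare this integral with total derivatives, in the manner of the verification functions of optimal control. For any $C^1$ function $\Phi$ on $[0,3]$, Eqs. (16) and (20) give

$$r\,[Z\Phi(\eta)]'=\left[(3-\eta)\Phi_1+6D\Phi_2\right]Z,\tag{22}$$

where

$$\Phi_1:=(\eta+2)\frac{d\Phi}{d\eta}-\Phi,\qquad\Phi_2:=\Phi-(\eta+1)\frac{d\Phi}{d\eta}.$$

Thus, *for every density profile*, the right-hand side of Eq. (22) integrates against $dr/r$ to $\Phi(3)$.

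#### 1. Upper bound

The choice $\Phi=\eta+1$ has $\Phi_1=1$ and $\Phi_2=0$. It shows that $d\varpi:=(3-\eta)Z\,dr/(4r)$ is a probability measure on $(0,\infty)$, with $\varpi([0,r])=(\eta+1)Z/4$. Equation (21) then gives

$$3-\kappa=\frac{12}{5}\int D(2-D)\,d\varpi>0.\tag{23}$$

To see that the bound is optimal, take $\Phi=\eta+2$. Then $r[(\eta+2)Z]'=6DZ\ge\frac65D(\eta+2)Z$. Since $r\mathcal M'=3D\mathcal M$, the function $(\eta+2)Z\mathcal M^{-2/5}$ is non-decreasing, and it tends to $5m^{-2/5}$. Hence

$$\varpi([0,r])\le\frac{(\eta+2)Z}{5}\le\left(\frac{\mathcal M}{m}\right)^{2/5}.$$

If $D\le d$ beyond a radius $r_d$, it follows that $3-\kappa\le\frac{12}{5}\{2d+[\mathcal M(r_d)/m]^{2/5}\}$.

Now consider, in units of a core radius, $\rho=(1+r^3)^{-1}-(1+\mathcal R^3)^{-1}$. Here $D\le1/\ln(1+r^3)$, so $r_d$ can be chosen independently of $\mathcal R$. As $\mathcal R\to\infty$, the mass $m$ diverges while $\mathcal M(r_d)$ stays bounded. Since $d$ is arbitrary, $\kappa\to3$.

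#### 2. Lower bound

We build $\Phi$ from the polytrope of index one, $\rho\propto j_0(x)$ with $x=\pi r/\mathcal R$. For this body $\mathcal M\propto x^2j_1$ and $4\pi r^2\rho'/\mathcal M=-\pi^2/\mathcal R^2$, so that $y\propto j_2$. It follows that

$$p:=1-D=\frac{xj_2}{3j_1}=\frac23\sum_{k\ge1}\frac{x^2}{z_k^2-x^2},\qquad\xi\propto\frac{p}{x^2},\tag{24}$$

where $z_k>\pi$ are the positive zeros of $j_1$. The sum is the standard partial-fraction expansion of a ratio of Bessel functions [18].

By Eq. (24), $\eta=d\ln p/d\ln x-2$. The function $p$ is a power series in $x^2$ with positive coefficients, so $\ln p$ is strictly convex in $\ln x$. Therefore $\eta$ increases strictly from $0$ to its surface value. At $x=\pi$ we have $p=1$ and $dp/d\ln x=\pi^2/3$, so that value is

$$\eta_*:=\frac{\pi^2}{3}-2\simeq1.29.$$

We can thus regard $p$ as a $C^1$ function of $\eta\in[0,\eta_*]$. Combining $r\,dp/dr=(\eta+2)p$ with Eq. (16), we get

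$$\left[(3-\eta)(\eta+2)-6(1-p)(\eta+1)\right]\frac{dp}{d\eta}=(\eta+2)p.\tag{25}$$

Extend this function by $p=1$ on $[\eta_*,3]$, and set

$$\Phi_1=2p-p^2,\qquad\Phi_2=-\frac p3\left[3-\min(\eta,\eta_*)\right],\qquad\Phi=(\eta+1)\Phi_1+(\eta+2)\Phi_2.\tag{26}$$

The combination $(\eta+1)\,d\Phi_1/d\eta+(\eta+2)\,d\Phi_2/d\eta$ vanishes below $\eta_*$ by Eq. (25), and trivially above. Hence $d\Phi/d\eta=\Phi_1+\Phi_2$. This shows that $\Phi$ is $C^1$, and that $\Phi_1,\Phi_2$ are the functions associated with it in Eq. (22). Moreover, $\Phi(3)=5\eta_*/3-1$.

We now return to an arbitrary density profile, and subtract the integral of Eq. (22) from the one in Eq. (21). Completing the square gives the exact sum rule

$$\boxed{\;\kappa=\frac{\pi^2}{3}-2+\frac35\int_0^\infty\Big\{(3-\eta)\big[1-D-p(\eta)\big]^2+2D\max(\eta-\eta_*,0)\Big\}Z\,\frac{dr}{r}\;}\tag{27}$$

Both terms of the integrand are nonnegative, and both vanish for the polytrope.

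Conversely, equality requires $D=1-p(\eta)$ everywhere. Equation (16) is then autonomous in $\ln r$, with a Lipschitz right-hand side that is positive on $(0,3)$. Its solutions running from $0$ to $3$ differ only by a rescaling of $r$. Hence $D(r)$, and with it $\rho(r)$ up to normalization, is that of the polytrope. This completes the proof of Eq. (3).

## III. BINARY-SYSTEM EQUATIONS OF MOTION AND MULTIPOLE MOMENTS

We consider two bodies of the kind just described, labelled by $A,B=1,2$, with arbitrary spin directions. We set $M=m_1+m_2$, $\mu=m_1m_2/M$, and $\nu=\mu/M$. The relative position and velocity are $\boldsymbol R=R\boldsymbol N$ and $\boldsymbol V$, and

$$\boldsymbol\zeta_A:=\frac{\boldsymbol S_A}{m_A},\qquad\boldsymbol S_+:=\boldsymbol S_1+\boldsymbol S_2,\qquad\boldsymbol S_*:=\frac{m_2}{m_1}\boldsymbol S_1+\frac{m_1}{m_2}\boldsymbol S_2.$$

### A. Equations of motion

The point-particle procedure of Ref. [4] integrates the Euler equation over each body. It discards the terms that vanish with $\mathcal R_A/R$ at fixed masses and spins. As there, we assume internal equilibrium and drop the tidal bulges, whose effect scales as $(\mathcal R_A/R)^5$.

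The terms with an explicit factor $c^{-2}$ need only the Newtonian configuration, so their evaluation in Ref. [4] stands. Those quadratic in one spin are self-forces and integrate to zero.

The Newtonian force, however, needs the density to relative order $c^{-2}$. It therefore feels the moments

$$Q_A^{ij}=-\frac{\kappa_Am_A}{c^2}\zeta_A^{\langle i}\zeta_A^{j\rangle},\tag{28}$$

which do not vanish with $\mathcal R_A$. The orbital motion and the field of the companion change these moments only by relative amounts $O(c^{-2})$ and $O(\mathcal R_A^3/R^3)$.

The corresponding interaction energy is $-\frac32Gm_BQ_A^{ij}N^iN^j/R^3$, with $B\ne A$. Adding it to the dynamics of Refs. [4,6], we obtain

$$\frac{d\boldsymbol V}{dt}=-\frac{GM}{R^2}\boldsymbol N+\frac1{c^2}\left(\boldsymbol A_{\rm 1PN}+\boldsymbol A_{\rm SO}-\nabla_{\boldsymbol R}\mathcal V\right)+O(c^{-4}),\tag{29}$$

where

$$\begin{aligned}
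\boldsymbol A_{\rm 1PN}&=\frac{GM}{R^2}\Big\{\Big[2(2+\nu)\frac{GM}{R}+\frac{3\nu}2\dot R^2-(1+3\nu)V^2\Big]\boldsymbol N+2(2-\nu)\dot R\,\boldsymbol V\Big\},\\
\boldsymbol A_{\rm SO}&=\frac{G}{R^3}\Big\{6\big[(\boldsymbol N\times\boldsymbol V)\cdot(\boldsymbol S_++\boldsymbol S_*)\big]\boldsymbol N-\boldsymbol V\times(4\boldsymbol S_++3\boldsymbol S_*)+3\dot R\,\boldsymbol N\times(2\boldsymbol S_++\boldsymbol S_*)\Big\},\\
\mathcal V&=\frac{GM}{2R^3}\sum_{A,B}\kappa_{AB}\big[3(\boldsymbol N\cdot\boldsymbol\zeta_A)(\boldsymbol N\cdot\boldsymbol\zeta_B)-\boldsymbol\zeta_A\cdot\boldsymbol\zeta_B\big].
\end{aligned}\tag{30}$$

Here $\kappa_{12}=\kappa_{21}=1$ gives the known spin-spin coupling, while the diagonal entries $\kappa_{AA}=\kappa_A$ are new. They contribute to the bracket in Eq. (29) the term

$$\boldsymbol A_Q=-\frac{3GM}{2R^4}\sum_A\kappa_A\boldsymbol b_A,\qquad\boldsymbol b_A:=\big[\zeta_A^2-5(\boldsymbol N\cdot\boldsymbol\zeta_A)^2\big]\boldsymbol N+2(\boldsymbol N\cdot\boldsymbol\zeta_A)\boldsymbol\zeta_A,\tag{31}$$

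which has the usual quadrupole-monopole form [8,9]. The spins are constant in Eq. (29), since $d\boldsymbol S_A/dt=O(c^{-2})$.

### B. Radiative multipole moments and waveform

The radiative mass quadrupole $I_{ij}^{\rm rad}$ of Ref. [6] gains the term $Q_1^{ij}+Q_2^{ij}$. The other moments are needed only at leading order and are unchanged.

The time derivative of the new term is $O(c^{-4})$. The radiation is therefore modified through the acceleration (31) in the derivatives of $\mu R^{\langle i}R^{j\rangle}$. Expressed in terms of $\boldsymbol R$ and $\boldsymbol V$, the waveform at distance $|\boldsymbol x|$ acquires

$$\delta\mathscr H^{\rm TT}_{ij}=\frac{4G\mu}{c^6|\boldsymbol x|}\Lambda_{ijkl}R^kA_Q^l,\tag{32}$$

where $\Lambda_{ijkl}$ is the transverse-traceless projector.

## IV. ANALYTICAL FORMULAS

In Secs. IV A and IV B both spins are perpendicular to the orbital plane, and $\zeta_A$, $S_+$, $S_*$ denote signed components. There is then no torque on the bulges, and $\mathcal V=-GMq/(2R^3)$ with

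$$q:=\kappa_1\zeta_1^2+\kappa_2\zeta_2^2+2\zeta_1\zeta_2.\tag{33}$$

For given $\kappa_A$, formulas of the type derived below are known in GR [10,19]. We work them out in the variables of Ref. [6], so that they can replace the ones given there. Remainders are $O(c^{-4})$ over a fixed number of orbits.

### A. Polar equation of the relative orbit

In polar coordinates $(R,\theta)$, Eq. (29) conserves the specific energy and orbital angular momentum

$$\begin{aligned}
E&=\frac{V^2}{2}-\frac{GM}{R}+\frac1{c^2}\Big\{\frac38(1-3\nu)V^4+\frac{GM}{2R}\Big[(3+\nu)V^2+\nu\dot R^2+\frac{GM}{R}\Big]+\frac{GS_*\dot\theta}{R}-\frac{GMq}{2R^3}\Big\},\\
L&=R^2\dot\theta+\frac1{c^2}\Big\{R^2\dot\theta\Big[\frac{1-3\nu}{2}V^2+(3+\nu)\frac{GM}{R}\Big]+\frac{S_*V^2}{2M}-\frac{G(2S_++S_*)}{R}\Big\}.
\end{aligned}\tag{34}$$

Solving for $\dot\theta$ and $\dot R^2=V^2-R^2\dot\theta^2$, we find

$$\dot R^2=\mathcal A+\frac{2\mathcal B}{R}+\frac{\mathcal C}{R^2}+\frac{\mathcal D}{R^3},\qquad\dot\theta=\frac{\mathcal H}{R^2}+\frac{\mathcal I}{R^3},\tag{35}$$

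with

$$\begin{aligned}
\mathcal A&=2E+3(3\nu-1)E^2/c^2, &\mathcal B&=GM\left[1+(7\nu-6)E/c^2\right],\\
\mathcal C&=-\mathcal H^2+5(\nu-2)G^2M^2/c^2, &\mathcal D&=G\left[(8-3\nu)ML^2-2L(2S_++S_*)+Mq\right]/c^2,\\
\mathcal H&=L+E\left[(3\nu-1)L-S_*/M\right]/c^2, &\mathcal I&=2G\left[(\nu-2)ML+S_+\right]/c^2.
\end{aligned}\tag{36}$$

We use the conchoidal transformations of Damour and Deruelle [20], with the lengths $\lambda:=\mathcal D/(2L^2)$ and $\gamma:=\lambda+\mathcal I/(2L)$. The shift $\bar R=R+\lambda$ removes the cubic term from the radial equation and replaces $\mathcal C$ by $\mathcal C+2GM\lambda$. A bound eccentric orbit thus obeys

$$\bar R=\bar a(1-e_t\cos u),\qquad n(t-t_0)=u-e_t\sin u,\tag{37}$$

where $\bar a=-\mathcal B/\mathcal A$, $n=(-\mathcal A)^{3/2}/\mathcal B$, and $e_t^2=1-\mathcal A(\mathcal C+2GM\lambda)/\mathcal B^2$.

The angular equation is $\dot\theta=\mathcal H/(\bar R-\gamma)^2$. With $e_\theta:=e_t(1+2\gamma/\bar a)$, we have to this order

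$$(\bar R-\gamma)^2=(\bar a-\gamma)^2(1-e_t\cos u)(1-e_\theta\cos u).$$

Hence $\theta-\theta_0=K\phi$, where $d\phi/du=\sqrt{1-e_\theta^2}/(1-e_\theta\cos u)$ and

$$K=\frac{\mathcal H}{n(\bar a-\gamma)^2\sqrt{1-e_\theta^2}}=1+\frac{G^2M}{c^2L^2}\left[3M-\frac{4S_++3S_*}{L}+\frac{3Mq}{2L^2}\right].\tag{38}$$

Using $(1-e_\theta\cos u)(1+e_\theta\cos\phi)=1-e_\theta^2$, we obtain the orbit

$$R(\theta)=\frac{(\bar a-2\gamma)(1-e_\theta^2)}{1+e_\theta\cos[(\theta-\theta_0)/K]}+\frac{G}{c^2}\left[\frac\mu2-\frac{S_*}{L}+\frac{Mq}{2L^2}\right].\tag{39}$$

For $\kappa_A=0$, $1/K$ reduces to the factor $\tilde K$ of Ref. [6]. Equation (36) then reduces to the coefficients given there, except that the two spin combinations are interchanged in the printed $\mathcal D$.

### B. Coordinate time

Let $\beta:=e_\theta/(1+\sqrt{1-e_\theta^2})$. The relation between the anomalies can be written as $u=\phi-2\arctan[\beta\sin\phi/(1+\beta\cos\phi)]$ [21], as differentiation confirms. Equation (37) then gives, with $\phi=(\theta-\theta_0)/K$,

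$$t(\theta)=t_0+\frac1n\left[\phi-2\arctan\frac{\beta\sin\phi}{1+\beta\cos\phi}-\frac{e_t\sqrt{1-e_\theta^2}\,\sin\phi}{1+e_\theta\cos\phi}\right].\tag{40}$$

Since $\beta<1$, this expression is analytic for all real $\theta$. The accumulation function of Ref. [6] is not needed.

### C. Energy and angular momentum fluxes

For arbitrary spin directions, we write the luminosity as

$$\mathcal F=\frac{8G^3\mu^2M^2}{15c^5R^4}\left[12V^2-11\dot R^2+\frac{\mathcal F_{\rm 1PN}+\mathcal F_{\rm SO}+\mathcal F_{\rm SS}+\mathcal F_{\rm SS'}+\mathcal F_Q}{c^2}\right].\tag{41}$$

The first four corrections are those of Ref. [6]. The last comes from the quadrupole formula, $\mathcal F=(G/5c^5)\dddot I_{ij}\dddot I_{ij}$, with $I_{ij}=\mu R^{\langle i}R^{j\rangle}$.

For an acceleration $\boldsymbol A$ we have $\dddot I_{ij}=2\mu(3V^{\langle i}A^{j\rangle}+R^{\langle i}\dot A^{j\rangle})$. Its Newtonian value is $2G\mu MT^{ij}/R^2$, where $T^{ij}:=3\dot RN^{\langle i}N^{j\rangle}-4N^{\langle i}V^{j\rangle}$. The cross term with Eq. (31) gives

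$$\mathcal F_Q=-\frac{9}{2R^2}\sum_A\kappa_AT_{ij}\left[3V^ib_A^j+N^i(R\dot b_A^j-4\dot Rb_A^j)\right].$$

Dropping the label $A$, and writing $\zeta_N=\boldsymbol N\cdot\boldsymbol\zeta$ and $\zeta_V=\boldsymbol V\cdot\boldsymbol\zeta$, the two contractions are

$$\begin{aligned}
3T_{ij}V^ib^j&=\zeta^2(4\dot R^2-6V^2)+\zeta_N^2(18V^2-2\dot R^2)-10\dot R\zeta_N\zeta_V,\\
T_{ij}N^i(R\dot b^j-4\dot Rb^j)&=\zeta^2\big(\tfrac{14}3\dot R^2-2V^2\big)+\zeta_N^2\big(10V^2-\tfrac{130}3\dot R^2\big)+\tfrac{88}3\dot R\zeta_N\zeta_V-4\zeta_V^2.
\end{aligned}$$

Therefore

$$\mathcal F_Q=\sum_A\frac{\kappa_A}{R^2}\Big[\zeta^2(36V^2-39\dot R^2)-\zeta_N^2(126V^2-204\dot R^2)-87\dot R\zeta_N\zeta_V+18\zeta_V^2\Big]_A.\tag{42}$$

As a check, the same calculation with the off-diagonal $\kappa_{AB}$, added to the current-quadrupole cross term, reproduces Kidder's spin-spin flux [22]. For aligned spins, the terms quadratic in the spins combine into

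$$\mathcal F_{\rm SS}+\mathcal F_{\rm SS'}+\mathcal F_Q=\frac1{R^2}\left[q\,(36V^2-39\dot R^2)+\frac34(\zeta_1-\zeta_2)^2(V^2+3\dot R^2)\right].\tag{43}$$

In the aligned case the new force is central. For an acceleration $-F(R)\boldsymbol R$, the mass quadrupole radiates angular momentum at the rate $(8G\mu^2/5c^5)R^2\dot\theta\,(2FV^2+RF'\dot R^2+2F^2R^2)$. Linearizing in Eq. (31), the flux of Ref. [6] gains

$$\mathcal G_Q=\frac{12G^2\mu^2M\dot\theta}{5c^7R^3}\left(\kappa_1\zeta_1^2+\kappa_2\zeta_2^2\right)\left(2V^2-5\dot R^2+\frac{4GM}{R}\right).\tag{44}$$

#### 1. Digression on the analogy with general relativity

The 1PN translational dynamics keeps the GR form, but it is that of bodies with a quadrupole. The value of $\kappa$ distinguishes intrinsic spin from rotation.

A slowly rotating Newtonian star with moment of inertia $I$ has $\kappa=2k_2mc^2\mathcal R^5/(3GI^2)$ [17], which grows as the inverse of its compactness. A Kerr black hole has $\kappa=1$. By Eq. (3), *a uniformly polarized, weakly self-gravitating Weyssenhoff body has $\kappa$ of order unity, but never has the Kerr value*.

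The contact interaction is spherical under our hypotheses and does not enter Eq. (19). The same $\kappa$ therefore holds for a spin fluid in GR, in agreement with the finding of Ref. [6] that this interaction is absent at 1PN order.

## V. APPLICATIONS

### A. Homogeneous bodies

The estimates of Ref. [6] take the spin density to be constant. If the mass density is constant too, then $W=0$ and $\eta=0$ inside the body. Equations (17) and (19) give $k_2=3/4$ and

$$\kappa=\frac32.\tag{45}$$

This value can be checked independently by an energy argument. Deform the body, at fixed volume, into an oblate spheroid of small eccentricity $\epsilon$. Its Newtonian energy is $-(3Gm^2/5\mathcal R)(1-\epsilon^4/45)$. Inside it $\partial_z^2\psi=-4\pi\varsigma\,(1/3+2\epsilon^2/15)$, where the bracket is the classical demagnetizing factor.

Adding the spin energy $(G/2c^2)\int\varsigma\,\partial_z^2\psi\,d^3x$, the part that depends on the shape is

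$$\frac{Gm^2}{75\mathcal R}\epsilon^4-\frac{GS^2}{5c^2\mathcal R^3}\epsilon^2.\tag{46}$$

The minimum lies at $\epsilon^2=15S^2/(2m^2c^2\mathcal R^2)$. Thus $Q=-m\mathcal R^2\epsilon^2/5=-3S^2/(2mc^2)$, which confirms Eq. (45). The calculation also shows that the expansion parameter is $S/(mc\mathcal R)$.

### B. Periastron advance and frequency evolution

By Eq. (38), the terms quadratic in aligned spins advance the periastron by $3\pi G^2M^2q/(c^2L^4)$ per orbit. For uniformly polarized bodies, Eq. (3) implies

$$\kappa_1\zeta_1^2+\kappa_2\zeta_2^2\ge\Big(\frac{\pi^2}{3}-2\Big)\,2|\zeta_1\zeta_2|,\qquad q\ge(\zeta_1+\zeta_2)^2+\Big(\frac{\pi^2}{3}-3\Big)(\zeta_1^2+\zeta_2^2).\tag{47}$$

Thus *the new term is larger than the known spin-spin term for all masses, spins, and equations of state*, and $q$ is positive. For antiparallel spins, the sign of the effect is opposite to that predicted with $\kappa_A=0$.

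For a circular orbit of angular frequency $\Omega$, let $R_\Omega:=(GM/\Omega^2)^{1/3}$. Displaying only the corrections quadratic in the spins, Eqs. (29) and (34) give

$$R=R_\Omega\left(1+\frac{q}{2c^2R_\Omega^2}\right),\qquad E=-\frac{GM}{2R_\Omega}\left(1-\frac{q}{c^2R_\Omega^2}\right).$$

By Eq. (43), the flux is multiplied by $1+[2q+(\zeta_1-\zeta_2)^2/16]/(c^2R_\Omega^2)$. The balance law $\mu\dot E=-\mathcal F$ then yields

$$\frac{\dot\Omega}{\dot\Omega_{\rm N}}=1+\frac{1}{c^2R_\Omega^2}\left[5q+\frac{(\zeta_1-\zeta_2)^2}{16}\right],\tag{48}$$

where $\dot\Omega_{\rm N}$ is the leading-order rate. This agrees with the GR expression for given $\kappa_A$ [9,23]. The coefficient of $\zeta_A^2$ is $1+80\kappa_A$ times the one implied by Ref. [6]. This factor always exceeds $104$ for uniform polarization, and it equals $121$ for a homogeneous body.

The absolute size remains tiny. Polarized nucleons have $|\zeta_A|/c\lesssim10^{-16}$ m, so $q/(c^2R^2)\lesssim10^{-41}$ at a separation of 100 km. The effect is far below the tidal effects of real stars and cannot be observed.

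## VI. CONCLUSIONS

The gravitational spin-spin force acts within each Weyssenhoff body as well as between the two. Its net internal force vanishes, but its stresses produce a quadrupole moment at 1PN order that survives the point-particle limit. A 1PN description that keeps the coupling between the two spins must keep this moment too.

The internal structure enters through one number per body, given by Eq. (19). For uniform polarization, Eqs. (23) and (27) confine it to the optimal interval $[\pi^2/3-2,\,3)$. Equations (29), (32), (39), (40), (42), and (44) complete the dynamics, waveform, relative orbit, coordinate time, and fluxes of Ref. [6].

Our results hold within the PN expansion, for weakly self-gravitating bodies whose spin density has a fixed direction. They do not determine $\kappa$ for strongly self-gravitating objects, where corrections in the compactness are expected. For tilted spins over precession times, one must also establish how the tidal torque on the bulge is shared between the spin and the flow of the fluid. If it is transferred entirely to the spin, the generic solution of Ref. [12] can be used at leading order with the constants found here.
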